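# A short proof of existence and uniqueness for measure data problems with generalized Orlicz growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Chlebicka states that approximable and renormalized solutions to measure data problems with generalized Orlicz growth exist, coincide, and are unique for diffuse data. We show that the statement needs one more hypothesis, a balance condition on the flux. With this condition and the original definitions, we give a short proof of all its claims. The condition is automatic for power, Orlicz and variable exponent growth, and it is sharp on the double-phase scale. The proof uses neither the characterization of diffuse measures nor Wolff potentials.

## 1. Introduction

This paper concerns very weak solutions to
$$-\operatorname{div}\mathcal A(x,\nabla u)=\mu\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{1.1}$$
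Here $\Omega\subset\mathbb R^n$, $n\ge2$, is a bounded Lipschitz domain, $\mu$ is a finite signed measure on $\Omega$, and the growth of $\mathcal A$ is governed by a generalized Orlicz function $\varphi$.

For $p$-growth, integrable and diffuse data were treated in [3, 4], limits of approximations in [8], and renormalized solutions for general measures in [9, 18]. The delicate point is that *every* limit of approximations is renormalized. For nonnegative measures this was obtained through Wolff potentials in [17], and for Orlicz growth in [6]. Signed measures are covered in [10] for strongly monotone operators with $p>2$. That paper also proves uniqueness for all measures under asymptotic homogeneity, a question not addressed here. Approximable solutions with Orlicz growth come from [7]. The generalized Orlicz statement we revisit is [5, Theorem 2], always quoted from the arXiv version of August 2020.

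### Diffuse measures

A measure is *diffuse* if it vanishes on Borel sets of zero Sobolev $\varphi(\cdot)$-capacity. By [11] there is a unique decomposition $\mu=\mu_0+\mu_s^+-\mu_s^-$, where $\mu_0$ is diffuse and $\mu_s^\pm\ge0$ are mutually singular and concentrated on a set of zero capacity. We write $\|\mu\|=|\mu|(\Omega)$.

### Measure-data problems

**Assumptions.** As in [5], $\varphi(x,t)$ is measurable in $x$, convex and increasing in $t$, and $\varphi(x,0)=0$. For some $1<p\le q<\infty$ and $\beta_0\in(0,1)$ it satisfies:

- (aInc)$_p$, (aDec)$_q$: $\varphi(x,t)/t^p$ is almost increasing and $\varphi(x,t)/t^q$ is almost decreasing in $t$, uniformly in $x$.
- (A0): $\varphi(x,\beta_0)\le1\le\varphi(x,1/\beta_0)$.
- (A1): $\beta_0\varphi^{-1}(x,s)\le\varphi^{-1}(y,s)$ for all balls $B$, a.e. $x,y\in B\cap\Omega$ and $1\le s\le1/|B|$.

Condition (A2) of [5] follows from (A0), since $\Omega$ is bounded. Put $g(x,t)=\varphi(x,t)/t$. The field $\mathcal A$ is Carathéodory and strictly monotone, $\mathcal A(x,0)=0$, and
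$$c_1\varphi(x,|\xi|)\le\mathcal A(x,\xi)\cdot\xi,\qquad|\mathcal A(x,\xi)|\le c_2\big(1+\gamma(x)+g(x,|\xi|)\big).$$
Here $0\le\gamma\in L^{\widetilde\varphi(\cdot)}(\Omega)$, and $\widetilde\varphi$ is the Young conjugate.

The one hypothesis absent from [5] is the counterpart of (A1) for the flux:
$$\min\{g(x,t),\,|x-y|^{1-n}\}\le L\,g(y,t)\qquad\text{for a.e. }x,y\in\Omega\text{ and all }t\ge1. \tag{F}$$

**Special cases.** Condition (F) is trivial when $\varphi$ is comparable to a function of $t$ alone. It also holds for $t^{p(x)}+a(x)t^{q(x)}$ with log-Hölder exponents and $0\le a\in C^{0,\alpha}$, provided that pointwise
$$1\le\frac{q-1}{p-1}\le1+\frac{\alpha}{n-1}. \tag{1.2}$$
Indeed, if $g(y,t)\le|x-y|^{1-n}$, the exponents can be frozen at $y$, and $|a(x)-a(y)|\,t^{q(y)-p(y)}\le C$. This includes $t^{p(x)}$. The strict form of the upper bound in (1.2) was introduced for gradient estimates in [19, 20]; see also [1].

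**Notation.** Let $V=W_0^{1,\varphi(\cdot)}(\Omega)$, $V_b=V\cap L^\infty$ and $T_k(s)=\max\{-k,\min\{s,k\}\}$. The class $\mathcal T_0$ consists of the measurable $u:\Omega\to\mathbb R$ with $T_ku\in V$ for all $k>0$. Their gradient is defined by $\nabla T_ku=\mathbf 1_{\{|u|<k\}}\nabla u$. We set
$$\mathcal A_u=\mathcal A(\cdot,\nabla u),\qquad e_u=\mathcal A_u\cdot\nabla u.$$
A Lipschitz function $h:\mathbb R\to\mathbb R$ is *admissible* if $h'$ has compact support. For such $h$ let
$$\langle\Lambda_h,\phi\rangle=\int_\Omega h'(u)\,e_u\,\phi\,dx+\int_\Omega h(u)\,\mathcal A_u\cdot\nabla\phi\,dx.$$

**Very weak solutions.** Both definitions are those of [5].

**Definition 1.** A function $u\in\mathcal T_0$ is an *approximable solution* if it is the a.e. limit of weak solutions $u_j\in V$ whose data $f_j$ are smooth and bounded, with $f_j\to\mu$ weakly-$*$ and $\|f_j\|_1\to\|\mu\|$.

These requirements give $f_j^\pm\to\mu^\pm$ against bounded continuous functions. The last one is therefore equivalent to the condition written in [5], namely $\limsup|f_j|(\overline B)\le|\mu|(\overline B)$ for all $B\subset\Omega$.

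**Definition 2.** A function $u\in\mathcal T_0$ is a *renormalized solution* if, for every admissible $h$,
$$\Lambda_h=h(u)\mu_0+h(+\infty)\mu_s^+-h(-\infty)\mu_s^-\quad\text{in }\mathcal D'(\Omega). \tag{1.3}$$

The case $h\equiv1$ requires $\mathcal A_u\in L^1_{loc}(\Omega)$. The further requirement $\mathcal A(\cdot,\nabla T_ku)\in L^{\widetilde\varphi(\cdot)}$ of [5] is automatic.

**Theorem 1.** *Let $\mu$ be a finite signed measure on $\Omega$.*

*(i) Problem (1.1) has an approximable solution.*

*If (F) holds, then also:*

*(ii) It has a renormalized solution $u$. Moreover $|u|<\infty$ holds $|\mu_0|$-a.e., $\operatorname{ap\,lim\,sup}u=+\infty$ holds $\mu_s^+$-a.e., and $\operatorname{ap\,lim\,inf}u=-\infty$ holds $\mu_s^-$-a.e.*

*(iii) A function is an approximable solution if and only if it is a renormalized solution.*

*(iv) If $\mu$ is diffuse, the solution is unique.*

By (ii), $u$ has a representative for which $\mu_0$ is concentrated on $\{|u|<\infty\}$ and $\mu_s^\pm$ on $\bigcap_k\{\pm u>k\}$. This is how "supp" must be read in [5], since closed supports already fail for the Laplacian with $\mu=dx+\delta_0$.

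In [5] all four claims are asserted without (F). We do not prove that statement, because it is false.

**Theorem 2.** *Without (F), each of (ii), (iii) and (iv) can fail. Moreover, whenever $0<\alpha\le1$, $q/p\le1+\alpha/n$ and $\frac{q-1}{p-1}>1+\frac{\alpha}{n-1}$, claim (iii) fails for some $\varphi=t^p+a(x)t^q$ with $0\le a\in C^{0,\alpha}$.*

The proof of Theorem 1 passes through one identity, a variant of a formulation in [9]:
$$\int_\Omega\mathcal A_u\cdot\nabla w\,dx=\int_\Omega w\,d\mu_0\quad\text{if }w\in V_b\text{ vanishes a.e. on }\{|u|>k\}\text{ for some }k. \tag{E}$$
The main observation is that the flux carried by large values of $u$ has no sources on a compact set near which $u$ is often small. Inside $\Omega$ this gives (E) for approximable solutions. On $\partial\Omega$ it makes $\phi\equiv1$ an allowed test function, which yields the converse implication and uniqueness.

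This replaces the decomposition $\mu_0\in L^1+V'$, the quasi-open sets and the measures on $\{u=\pm k\}$ used in [5]. Strong convergence of truncations, Harnack inequalities and Wolff potentials are not needed either. Lemma 3 borrows Hedberg's splitting of a Riesz potential [16], and Lemma 4 borrows De Giorgi's choice of a thin layer. The compactness and uniqueness arguments are the classical ones of [3, 7, 9]. Approximating a solution by its truncations goes back to [8].

Section 2 collects the tools, and Section 3 proves the two flux lemmas. Sections 4–8 deduce Theorem 1, and Section 9 proves Theorem 2.

## 2. Preliminaries

**Notation.** Functions are extended by zero outside $\Omega$, and integrals involving $\varphi$ or $\mathcal A$ are taken within $\Omega$. We write $K_r$ for the open $r$-neighbourhood of $K$, and
$$g_B(t)=\operatorname*{ess\,sup}_{B\cap\Omega}g(\cdot,t),\qquad h_{k,t}(s)=\tfrac1t\,T_t\big((s-k)^+\big).$$
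Statements about $u^+$ transfer to $u^-$ on replacing $(u,\mathcal A(x,\xi),\mu)$ by $(-u,-\mathcal A(x,-\xi),-\mu)$.

**Generalized Orlicz functions.** The function $g(x,\cdot)$ is nondecreasing, and
$$g(x,1)\approx1,\qquad c\,s^{p-1}g(x,t)\le g(x,st)\le Cs^{q-1}g(x,t)\quad(s\ge1). \tag{2.1}$$
Distinguishing $t\ge b$ from $t<b$ gives
$$g(x,t)\le\varphi(x,t)/b+g(x,b)\qquad(b>0). \tag{2.2}$$
Also $\widetilde\varphi$ is doubling and $\widetilde\varphi(x,g(x,t))\le\varphi(x,t)$. Hence $\mathcal A_v\in L^{\widetilde\varphi(\cdot)}$ for $v\in V$.

**Function spaces.** The space $V$ is separable, reflexive and normed by $\|\nabla v\|_{\varphi(\cdot)}$, and $W_0^{1,q}\subset V\subset W_0^{1,p}$. The maximal operator $\mathcal M$ is bounded on $L^{\varphi(\cdot)}(\Omega)$. For these facts see [13, 14].

If $z\in W^{1,1}(B)$ vanishes on a subset of the ball $B$ of measure at least $\delta|B|$, then [12, Lemma 7.16]
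$$|z(x)|\le C_\delta\int_B|\nabla z(y)|\,|x-y|^{1-n}\,dy\quad\text{a.e. in }B. \tag{2.3}$$

**The operator.** The map $\mathfrak Av=-\operatorname{div}\mathcal A_v$ from $V$ to $V'$ is hemicontinuous, coercive and strictly monotone. By the Browder–Minty theorem [21, Theorem 26.A] it is bijective, and $\mathfrak A^{-1}$ takes norm convergent sequences to weakly convergent ones. By Rellich's theorem, $\mathfrak A^{-1}:V'\to L^1$ is continuous.

**Capacities.** We identify $w\in V$ with its quasicontinuous representative, and $u\in\mathcal T_0$ with $\lim_kT_ku$. A convergent sequence in $V$ has a subsequence converging quasi everywhere (q.e.) [2]. The averages of $w\in V$ over $B_r(x)$ tend to $w(x)$ q.e. [15, Section 4]. Applying this to $|w-c|-|c|$, $c\in\mathbb Q$, shows that q.e. point is a Lebesgue point of $w$.

By truncation and mollification, each $w\in V_b$ is the limit, in $V$ and q.e., of test functions bounded by $\|w\|_\infty$. The indicator of a compact set of zero capacity is a bounded pointwise limit of test functions tending to $0$ in $V$. Consequently,
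$$\text{a finite measure }\lambda\in V'\text{ is diffuse, and }\langle\lambda,w\rangle=\textstyle\int w\,d\lambda\text{ for }w\in V_b. \tag{2.4}$$

## 3. Flux estimates

**Lemma 3.** *Let $B$ be a ball of radius $r\le2\operatorname{diam}\Omega$ such that (F) holds in $B\cap\Omega$. Let $0\le v\in\mathcal T_0$ satisfy $|B\cap\{v=0\}|\ge\delta|B|$ and, for some $M\le M_0$,*
$$\int_{B\cap\{v<t\}}\varphi(x,|\nabla v|)\,dx\le Mt\qquad\text{for all }t>0.$$
*Then for every $\varepsilon>0$ and measurable $E\subset B$,*
$$\int_Eg(x,|\nabla v|)\,dx\le\varepsilon Mr+C_\varepsilon(1+Mr^{1-n})|E|,$$
*where $C_\varepsilon$ depends only on $\varepsilon,\delta,M_0,\varphi,\Omega$.*

*Proof. Step 1. Scaling.* Let $m=1+Mr^{1-n}$, so that $m\le Cr^{1-n}$. By (2.1) there is $\ell\ge1$ with $g_B(\ell)\approx m$. By (F), $g(\cdot,\ell)\approx m$ on $B\cap\Omega$. With $x_0$ the centre of $B$, replace $g$ by $g(x_0+rx,\ell t)/m$ and $v$ by $v(x_0+rx)/(\ell r)$. This preserves (2.1) and (F) with controlled constants, and turns $M$ into $Mr^{1-n}/m$. We may thus assume $r=1$ and $M\le1$.

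*Step 2. Superlevel sets.* For $t\ge1$ put $\rho=t^{-(p-1)/n}$ and $\omega=\varphi(\cdot,|\nabla T_tv|)/t$, so that $\int_B\omega\le M$. Apply (2.3) to $T_tv$ at a point $x$ with $v(x)\ge t$, and write $s=|x-y|$.

For a small constant $c$, the points $y$ where $|\nabla T_tv|\le cts^{-1/p}$ contribute at most $t/2$. At the other points, (2.1) gives
$$|\nabla T_tv|=\frac{t\,\omega}{g(y,|\nabla T_tv|)}\le\frac{Ct\,\omega\,s^{1/p'}}{g(y,t)}.$$
Therefore
$$1\le C\int_B\frac{s^{1/p'}}{s^{n-1}g(y,t)}\,\omega(y)\,dy.$$
For $s\ge\rho$ the kernel is at most $C\rho$, because $g(y,t)\ge c\rho^{-n}$. For $s<\rho$, (F) bounds it by $C\rho^{1/p'}+Cs^{1-n}/g(x,t)$. So for $t$ above a fixed threshold, $g(x,t)\le C\int_{B\cap\{s<\rho\}}s^{1-n}\omega\,dy$. Integration in $x$ yields
$$\int_{B\cap\{v\ge t\}}g(x,t)\,dx\le CM\rho.$$

*Step 3. Summation.* Now (2.2) with $b=t\rho^{-1/q}$ and (2.1) give
$$\int_{B\cap\{t\le v<2t\}}g(x,|\nabla v|)\,dx\le CM\rho^{1/q}.$$
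Summing over the levels $2^it$ gives the same bound on $B\cap\{v\ge t\}$. On $E\cap\{v<t\}$, (2.2) with $b=t^2$ gives the bound $M/t+Ct^{2q}|E|$. Choose $t$ large. ∎

**Lemma 4.** *Assume that (F) holds near a compact set $K\subset\overline\Omega$. Let $k\ge2$, and let $u\in\mathcal T_0$ have $\mathcal A_u\in L^1(\Omega)$. Suppose there are $M_0$ and a finite measure $\sigma\ge0$ such that, for all $t>0$,*
$$\int_\Omega h_{k,t}'(u)\,e_u\,dx\le M_0,\qquad\Lambda_{h_{k,t}}\le\sigma\ \text{ in a fixed neighbourhood of }K\text{ in }\mathbb R^n. \tag{3.1}$$
*Suppose also that either*

*(a) $|B_r(x)\cap\{u>k-2\}|=o(r^n)$ as $r\to0$, uniformly in $x\in K$, or*

*(b) $K=\partial\Omega$ and $u$ satisfies (E).*

*Then $\tau=-\operatorname{div}(h_{k,1}(u)\mathcal A_u)$ is a measure near $K$, and $\tau(K)=0$.*

*Proof.* Since $\tau=\Lambda_{h_{k,1}}-h_{k,1}'(u)e_u\le\sigma$, it is a measure near $K$. Testing it with $(1-\operatorname{dist}(\cdot,K)/r)^+$ reduces the claim to
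$$D(r):=\frac1r\int_{K_r\cap\{u>k\}}|\mathcal A_u|\,dx\to0\qquad(r\to0).$$

*Step 1. The error term.* In both cases $z=h_{k-2,1}(u)\in V$ vanishes on a fixed portion of every small ball centred on $K$. In case (b) this holds because $\Omega$ is Lipschitz. Hence $z=0$ a.e. on $K$ by the Lebesgue density theorem, and $z\le Cr\,\mathcal M|\nabla z|$ on $K_{2r}$ by (2.3). Define
$$\kappa_r=r^{-1}z\,\big(1+\gamma+|\mathcal A(x,\nabla T_ku)|\big)\,dx.$$
In case (b), add to $\kappa_r$ the measure $|\mu_0|+e_u\mathbf 1_{\{|u|<k\}}dx$, which does not charge $K$. Dominated convergence gives $\kappa_r(K_{2r})\to0$.

*Step 2. One ball.* For $B=B_r(x)$ with $x\in K$, put
$$v=(u-k)^+,\qquad S=\kappa_r(2B),\qquad M_B=\sigma(2B)+\frac1r\int_{2B\cap\{v>0\}}|\mathcal A_u|\,dx.$$
Let $\eta$ be a standard cut-off between $B$ and $2B$. Testing (3.1) with $\eta$ shows that Lemma 3 applies to $v$ with $M=C\min\{M_B,M_0\}$. So for $E\subset B\cap\{v>0\}$,
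$$\frac1r\int_E|\mathcal A_u|\,dx\le\big(\varepsilon+C_\varepsilon r^{-n}|E|\big)M_B+C_\varepsilon S. \tag{3.2}$$
We claim that for $r<r_\varepsilon$, uniformly in $x\in K$,
$$\frac1r\int_{B\cap\{v>0\}}|\mathcal A_u|\,dx\le2\varepsilon M_B+C_\varepsilon'S. \tag{3.3}$$
In case (a) this is (3.2) with $E=B\cap\{v>0\}$.

In case (b), test (E) with $(h_{k-1,1}-h_{k,br})(u)\,\eta^q$, where $b>0$. This gives
$$\frac1b\int_{\{0<v<br\}}\varphi(x,|\nabla v|)\,\eta^q\,dx\le CrS+C\int_{\{0<v<br\}}g(x,|\nabla v|)\,\eta^{q-1}dx.$$
Apply (2.2) with $b/(c\eta)$ in place of $b$, with $c$ small, and absorb:
$$\frac1b\int_{B\cap\{v<br\}}\varphi(x,|\nabla v|)\,dx\le CrS+Cg_{2B}(b)\,|2B\cap\{v>0\}|. \tag{3.4}$$

Take $\ell\ge1$ with $g_{2B}(\ell)\approx1+Sr^{1-n}$, and fix $N\in\mathbb N$. For some $b\in\{2\ell,4\ell,\dots,2^N\ell\}$, the layer $W=B\cap\{br/2<v<br\}$ has measure at most $|B|/N$. Since $S\to0$ uniformly, for small $r$ we have
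$$g_{2B}(b)\le C_N(1+Sr^{1-n})\le(4r)^{1-n}.$$
Then (F) gives $g(\cdot,b)\ge g_{2B}(b)/L$ on $2B\cap\Omega$. The right side of (3.4) is at most $Cg_{2B}(b)r^n$, so (2.1) yields $\int_W|\nabla v|^p\le Cb^pr^n$, with $C$ independent of $N$.

Let $E=B\cap\{v\ge br\}$. Integrating (2.3) for the function $h_{br/2,\,br/2}(v)$ and using Hölder's inequality, we get
$$|E|\le\frac Cb\int_W|\nabla v|\,dx\le CN^{-1/p'}r^n.$$
Choose $N$ so that the bracket in (3.2) is at most $2\varepsilon$.

It remains to treat $B\cap\{0<v<br\}$. By (2.2) and (3.4), the integral of $|\mathcal A_u|$ over this set is at most $C_NrS$, because $|2B\cap\{v>0\}|\le\min\{rS,Cr^n\}$. This proves (3.3).

*Step 3. Summation.* Sum (3.3) over a maximal $r/2$-separated subset of $K$. The balls $B$ cover $K_{r/2}$ and the balls $2B$ have bounded overlap, so
$$D(r/2)\le c_n\varepsilon\big(D(2r)+\sigma(\mathbb R^n)\big)+o(1).$$
Since $\mathcal A_u\in L^1$, the function $D$ is bounded on each $[r_0,\infty)$ with $r_0>0$. For $c_n\varepsilon\le1/2$, iteration shows that $D$ is bounded, and then $\limsup_{r\to0}D(r)\le2c_n\varepsilon\,\sigma(\mathbb R^n)$. Let $\varepsilon\to0$. ∎

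## 4. Approximate problems

**Lemma 5.** *Let $\lambda\in V'$ be a finite measure. Then $\lambda$ is a limit in $V'$ of functions $f\in C_0^\infty(\Omega)$ with $\|f\|_1\le\|\lambda\|$.*

*Proof.* We may assume $\lambda\neq0$. These functions form a convex set. If $\lambda$ were outside its closure, the Hahn–Banach theorem and reflexivity would give $w\in V$ with $\langle\lambda,w\rangle>\sup_f\int fw\,dx=\|\lambda\|\,\|w\|_\infty$. This contradicts (2.4). ∎

**Proposition 6.** *Let $f_j\in L^\infty(\Omega)$ be bounded in $L^1$, and let $u_j=\mathfrak A^{-1}f_j$. Along a subsequence, $u_j\to u\in\mathcal T_0$ a.e. and $\nabla u_j\to\nabla u$ a.e. Under (F), also $\mathcal A_{u_j}\to\mathcal A_u$ in $L^1(\Omega)$.*

*Proof.* Testing with $T_tu_j$ gives
$$c_1\int_\Omega\varphi(x,|\nabla T_tu_j|)\,dx\le t\|f_j\|_1. \tag{4.1}$$
So $T_tu_j$ is bounded in $V$, and Poincaré's inequality gives $|\{|u_j|\ge t\}|\le Ct^{1-p}$ for $t\ge1$. Thus $u_j$ and $\nabla u_j$ are bounded in measure. By Rellich's theorem and a diagonal argument, a subsequence converges a.e. to a finite $u$, with $T_tu_j\rightharpoonup T_tu$ in $V$.

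Let $P_{ij}=(\mathcal A_{u_i}-\mathcal A_{u_j})\cdot(\nabla u_i-\nabla u_j)\ge0$. Testing with $T_t(u_i-u_j)$ gives $\int_{\{|u_i-u_j|<t\}}P_{ij}\le Ct$ for every $t>0$. Hence $P_{ij}\to0$ in measure. For a.e. $x$, the function $(\mathcal A(x,\xi)-\mathcal A(x,\xi'))\cdot(\xi-\xi')$ has a positive minimum on $\{|\xi|,|\xi'|\le R,\ |\xi-\xi'|\ge1/R\}$. So $\nabla u_j$ is Cauchy in measure, and the weak convergence of truncations identifies its limit as $\nabla u$.

Under (F), apply Lemma 3 to $|u_j|$ on a ball of radius $2\operatorname{diam}\Omega$ centred in $\Omega$. It shows that the $\mathcal A_{u_j}$ are uniformly integrable, and Vitali's theorem applies. ∎

## 5. Renormalized solutions

A renormalized solution satisfies (E). To see this, take in (1.3) a compactly supported $h$ equal to $1$ on $[-k-1,k+1]$, and approximate $w$ by test functions as in Section 2. The next result is a converse that reaches the boundary.

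**Proposition 7.** *Assume (F) near $\partial\Omega$. Let $u\in\mathcal T_0$ satisfy (E) and $\mathcal A_u\in L^1_{loc}(\Omega)$. Then $\mathcal A_u\in L^1(\Omega)$ and $u$ is finite q.e. Moreover, there are finite measures $\nu^\pm\ge0$ concentrated on $\Omega$ such that*
$$\Lambda_h=h(u)\mu_0+h(+\infty)\nu^+-h(-\infty)\nu^- \tag{5.1}$$
*holds in $\mathcal D'(\Omega)$ for all admissible $h$, and in $\mathcal D'(\mathbb R^n)$ when $h(0)=0$.*

*Proof.* Testing (E) with $(h_{k,t}-h_{0,1})(u)$ gives
$$\int_\Omega h_{k,t}'(u)\,e_u\,dx\le M_0:=\int_{\{0<u<1\}}e_u\,dx+\|\mu_0\|\qquad(k\ge0,\ t>0).$$
Lemma 3, applied to $u^\pm$ on small balls centred on $\partial\Omega$, now gives $\mathcal A_u\in L^1(\Omega)$. Also $\int\varphi(x,|\nabla h_{0,m}(u)|)\le Cm^{1-p}$, so $h_{0,m}(u)\to0$ in $V$ as $m\to\infty$. Hence $u<\infty$ q.e.

By (E), the distribution $\nu^+=\Lambda_{h_{k,t}}-h_{k,t}(u)\mu_0$ on $\mathbb R^n$ does not depend on $k\ge0$ or $t>0$. Dominated convergence gives
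$$\nu^+=\lim_{m\to\infty}\Lambda_{h_{0,m}}=\lim_{m\to\infty}h_{0,m}'(u)\,e_u\ge0. \tag{5.2}$$
So $\nu^+$ is a finite measure on $\overline\Omega$, and (3.1) holds with $\sigma=\nu^++|\mu_0|$. Lemma 4(b) gives $\nu^+(\partial\Omega)=\tau(\partial\Omega)=0$.

Define $\nu^-$ symmetrically. Every admissible $h$ is the sum of $h(+\infty)h_{0,1}(s)$, $h(-\infty)h_{0,1}(-s)$ and a compactly supported function with value $h(0)$ at $0$. Identity (E) covers the last summand. ∎

## 6. Approximable solutions

**Proposition 8.** *Under (F), every approximable solution is renormalized and has the properties in Theorem 1(ii).*

*Proof. Step 1. Passing to the limit.* By Proposition 6, $-\operatorname{div}\mathcal A_u=\mu$. For $h=h_{k,t}$ with $k\ge0$ we have
$$h'(u_j)e_{u_j}-\operatorname{div}\big(h(u_j)\mathcal A_{u_j}\big)=h(u_j)f_j\le f_j^+,\qquad\int_\Omega h'(u_j)e_{u_j}\,dx\le\|f_j\|_1.$$
Fatou's lemma yields (3.1) in $\Omega$, with $\sigma=\mu^+$ and $M_0=\|\mu\|$. The display and its symmetric version also show that $\tau_k^\pm=-\operatorname{div}(h_{k,1}(\pm u)\mathcal A_u)$ are finite measures on $\Omega$.

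*Step 2. Proof of (E).* For $k\ge2$, let $Z_k^\pm$ be the Borel set of points of $\Omega$ at which $\{\pm u>k-2\}$ has density zero. By Egorov's theorem, inner regularity and Lemma 4(a), $\tau_k^\pm$ vanishes on all Borel subsets of $Z_k^\pm$. The measure
$$\lambda=\mu-\tau_k^+-\tau_k^-=-\operatorname{div}\big((1-h_{k,1}(|u|))\mathcal A_u\big)$$
lies in $V'$, so it is diffuse. On $Z=Z_k^+\cap Z_k^-$ it coincides with $\mu$, and hence with $\mu_0$.

Let $w\in V_b$ vanish a.e. on $\{|u|>k-2\}$. Every Lebesgue point of $w$ with $w\ne0$ belongs to $Z$. Thus $w=0$ q.e. outside $Z$, and (2.4) gives
$$\int\mathcal A_u\cdot\nabla w\,dx=\langle\lambda,w\rangle=\int_Zw\,d\lambda=\int w\,d\mu_0.$$

*Step 3. The singular part.* Proposition 7 now applies. Taking $h\equiv1$ in (5.1) gives $\nu^+-\nu^-=\mu_s^+-\mu_s^-$. By (5.2) and Step 1, $\nu^\pm\le\mu^\pm$. So the $\nu^\pm$ are mutually singular, and $\nu^\pm=\mu_s^\pm$.

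Finally, $\tau_k^+-\mu_s^+$ is diffuse by (5.1), and $\tau_k^+$ vanishes on the Borel subsets of $Z_k^+$. Therefore $\mu_s^+(Z_k^+)=0$ for all $k$, which says that $\operatorname{ap\,lim\,sup}u=+\infty$ holds $\mu_s^+$-a.e. The claim for $\mu_s^-$ is symmetric. ∎

**Proposition 9.** *Under (F), every renormalized solution is approximable.*

*Proof.* Proposition 7 applies, and comparison with (1.3) gives $\nu^\pm=\mu_s^\pm$. Let $\theta(s)=1-h_{k,t}(|s|)$. Testing (5.1) for $h=(1-\theta)\operatorname{sgn}$ with $\phi\equiv1$ gives
$$\int|\theta'(u)|\,e_u\,dx\le\int(1-\theta(u))\,d|\mu_0|+\|\mu_s^+\|+\|\mu_s^-\|.$$
Then (1.3) with $h=\theta$ yields $|\int\theta(u)\mathcal A_u\cdot\nabla\phi\,dx|\le\|\mu\|\,\|\phi\|_\infty$ for $\phi\in C_0^\infty(\Omega)$. Letting $t\to0$ shows that $\lambda_k=\mathfrak A(T_ku)$ is a measure with $\|\lambda_k\|\le\|\mu\|$. Since $\mathcal A_u\in L^1$, we have $\lambda_k\to\mu$ in $\mathcal D'(\Omega)$.

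By Lemma 5 and the continuity of $\mathfrak A^{-1}$, there are $f_k\in C_0^\infty(\Omega)$ with
$$\|f_k\|_1\le\|\mu\|,\qquad\|f_k-\lambda_k\|_{V'}+\|\mathfrak A^{-1}f_k-T_ku\|_1\le2^{-k}.$$
Then $\mathfrak A^{-1}f_k\to u$ a.e. and $f_k\to\mu$ weakly-$*$. Lower semicontinuity gives $\|f_k\|_1\to\|\mu\|$. ∎

## 7. Uniqueness for diffuse data

Let $\mu$ be diffuse, let (F) hold near $\partial\Omega$, and let $u$ be a renormalized solution. Then $\nu^\pm=0$, and (5.1) with $h=T_m/m$ and $\phi\equiv1$ gives
$$\frac1m\int_{\{|u|<m\}}e_u\,dx=\int\frac{T_mu}{m}\,d\mu\to0\qquad(m\to\infty). \tag{7.1}$$

**Proposition 10.** *If $u,v\in\mathcal T_0$ both satisfy (E) and (7.1), then $u=v$ a.e. This does not require (F).*

*Proof.* Let $\theta(s)=1-h_{m,m}(|s|)$ and $w_m=T_1(u-v)\theta(u)\theta(v)\in V_b$. Then
$$\nabla w_m=\theta(u)\theta(v)\mathbf 1_{\{|u-v|<1\}}(\nabla u-\nabla v)+R_m,\qquad|R_m|\le\frac{|\nabla u|+|\nabla v|}m\,\mathbf 1_{\{|u|,|v|<2m\}}.$$
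Young's inequality and (7.1) give $\int(1+|\mathcal A_u|+|\mathcal A_v|)|R_m|\,dx\to0$.

Test (E) with $w_m$ for both functions and subtract. By Fatou's lemma and strict monotonicity, $\nabla u=\nabla v$ a.e. on $\{|u-v|<1\}$. Hence $\nabla w_m=R_m\to0$ in $L^1$, and $w_m\to0$ in $L^1$ by Poincaré's inequality. Since $w_m\to T_1(u-v)$ a.e., we get $u=v$. ∎

## 8. Main proof

*Proof of Theorem 1.* Proposition 6, applied to mollifications of $\mu$, gives (i). Proposition 8 then gives (ii). Propositions 8 and 9 give (iii). Claim (iv) follows from (iii), (7.1) and Proposition 10. ∎

## 9. Counterexamples

The three examples below prove Theorem 2. In each of them $\varphi=t^p+a(x)t^q$ and $\mathcal A(x,\xi)=|\xi|^{p-2}\xi+a(x)|\xi|^{q-2}\xi$.

**Example 1 (the bound (1.2) is sharp).** Take the exponents of Theorem 2. They force $p<n$ and $q<n+\alpha$. Define $\beta>0$ by $(\beta+1)(q-1)=n-1+\alpha$, so that $\vartheta:=(\beta+1)(p-1)<n-1$.

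Let $\psi$ be smooth and positive on $(0,1]$, with $\psi(s)=s$ near $0$ and $\psi=1$ on $[\frac12,1]$. On $\Omega=\{|x|<1,\ x_n>0\}$ put
$$a=\big((2x_n-|x|)^+\big)^\alpha,\qquad U=(|x|^{-\beta}-1)\,\psi(x_n/|x|).$$
The field $a|\nabla U|^{q-2}\nabla U=-\beta^{q-1}a(x/|x|)\,x|x|^{-n}$ is divergence free in $\Omega$.

The function $f=-\Delta_pU$ is integrable. Near the origin $|\nabla U|\approx|x|^{-\beta-1}$, so $|f|\le C|x|^{-\vartheta-1}$. Elsewhere $|\nabla U|\ge cx_n$, so $|f|\le C(1+x_n^{p-2})$.

Near the origin the set $\{U<k\}$ lies in $\{x_n<C|x|^{1+\beta}\}$, where $a=0$. The energy of $T_kU$ there is at most $C\int_0^1r^{n-2-\vartheta}dr<\infty$. Cutting off at distance $\rho$ from the origin costs $O(\rho^{n-p}+\rho^{n+\alpha-q})$. Hence $U\in\mathcal T_0$.

Since $tU$ is smooth in $\Omega$, it is a renormalized solution with datum $t^{p-1}f$. If it were approximable, (4.1) and lower semicontinuity would give
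$$t^q\int_{\{U<1\}}a|\nabla U|^q\,dx\le t^p\|f\|_1.$$
This is false for large $t$, so (iii) fails.

**Thin conducting tubes.** In the other two examples $\Omega=(-2,2)^9$, $p=2$, $q=4$ and $a=\zeta^9$, with $\zeta\ge0$ Lipschitz. Condition (A1) holds because $a(x)\le C(a(y)+|B|)$ for $x,y\in B$, and $|B|t^4\le t^2$ when $\varphi(y,t)\le1/|B|$. The other standing assumptions are clear.

Let $\Sigma\subset\Omega$ be a smooth embedded arc, and let $G$ be a smooth function of its arclength vanishing near the ends. Near $\Sigma$, let $d$ be the distance to $\Sigma$ and $s$ the arclength of the nearest point. Fix a smooth $\eta\ge0$ with $\eta=1$ on $[0,1]$ and $\eta=0$ on $[2,\infty)$. For small $\rho$ put
$$\zeta=\rho\,\eta(2d/\rho),\qquad u=t\,\eta(d/\rho)\,G(s).$$
Here $t=c\rho^{-17/3}$ is chosen so that $t^3\zeta^9$ has integral $1$ over each cross-section.

Then $\|\Delta u\|_1=O(t\rho^6)=O(\rho^{1/3})$. In normal coordinates $(s,y)$ the Euclidean metric is $J^2ds^2+dy^2$, with $J-1$ and $\partial_sJ$ of order $|y|$. Hence
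$$\mathfrak Au=-\Delta u-t^3\zeta^9J^{-1}\partial_s\big(J^{-3}G'^{\,3}\big)\in C_0^\infty(\Omega).$$
It follows that, as $\rho\to0$,
$$\mathfrak Au\overset{*}{\rightharpoonup}-(G'^{\,3})'\,\mathcal H^1|_\Sigma,\qquad\|\mathfrak Au\|_1\to\int|(G'^{\,3})'|\,ds,\qquad\liminf\|\mathcal A_u\|_1\ge\int|G'|^3ds.$$
The Lipschitz constant of $\zeta$ does not depend on $\Sigma$ or $\rho$. So countably many disjoint tubes can be combined into one coefficient. Fix $0\ne G\in C_0^\infty(0,1)$.

**Example 2 (claim (iv) fails).** Let $\mu=-(G'^{\,3})'(x_9)\,\mathcal H^8|_{\{0\}\times[0,1]^8}$. By the trace theorem $\mu\in V'$, so $\mu$ is diffuse.

For each $j$ take the $j^7$ segments $\{2^{-j}\}\times\{y\}\times[0,1]$ with $y\in\{1/j,\dots,1\}^7$, each with profile $j^{-7/3}G$. Let $u_j$ be the sum of the corresponding functions. If the radii decrease fast enough, all tubes are disjoint, $\mathfrak Au_j\to\mu$ weakly-$*$, and $\|\mathfrak Au_j\|_1\to\|\mu\|$.

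The $u_j$ have disjoint supports, so $u_j\to0$ everywhere. Thus $0$ is an approximable solution for the datum $\mu\ne0$, and it is not renormalized. By Lemma 5, $\mathfrak A^{-1}\mu\neq0$ is a second approximable solution.

**Example 3 (claim (ii) fails).** Take arcs of length $4^j$ in disjoint balls inside $(-1,1)^9$. Use the profiles $G_j(s)=c_jG(4^{-j}s)$, normalized by $\int|(G_j'^{\,3})'|=2^{-j}$. Then $\int|G_j'|^3=c\,2^j$.

For thin enough tubes, $f=\sum\mathfrak Au_j$ lies in $L^1$, while $u=\sum u_j$ has $\mathcal A_u\notin L^1_{loc}(\Omega)$. Summing the equations for the $u_j$ gives $\int_{\{|u|<m\}}e_u=\int fT_mu$. So $u\in\mathcal T_0$, and $u$ satisfies (7.1) and (E) with $\mu=f\,dx$.

Since $\varphi=t^2$ near $\partial\Omega$, a renormalized solution with this datum would also satisfy (E) and (7.1). By Proposition 10 it would equal $u$, whose flux is not locally integrable. Hence no renormalized solution exists.

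Example 3 contradicts the integrability of the flux asserted in [5, Section 2.4]. Example 2 rules out the reduction to strongly convergent data made in [5, Section 7].
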